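\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dia}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}

\begin{document}

\title[Operator norms of random matrices with dependent entries]{A Khintchine inequality for operator norms of random matrices with dependent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a logarithmic factor, the expected norm from $\ell_{p^*}^n$ to $\ell_q^m$ of every Gaussian series of matrices of bounded rank, for all $1\leq p,q\leq\infty$. The entries of the series may be dependent. As in the noncommutative Khintchine inequality, the answer involves only a row and a column square function. The result extends to tensors of any order and to Banach lattices.
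\end{abstract}
\maketitle

\section{Introduction and main results}

Norms of random matrices acting between $\ell_p$ spaces entered Banach Space Theory with the work of Bennett, Goodman and Newman \cite{BGN} and of Chevet \cite{Chev}. Much of the later theory revolves around one principle: a centered random matrix should not be much larger than its action, and the action of its transpose, on a single fixed vector.

For matrices with independent entries this principle is now well understood. For the spectral norm, Seginer \cite{Seg} treated identically distributed entries. Gaussian entries with arbitrary variances were treated by Bandeira and van Handel \cite{BvH} and by Lata{\l}a, van Handel and Youssef \cite{LvHY}. Gu\'edon, Hinrichs, Litvak and Prochno \cite{GHLP} estimated the norm of $(a_{ij}g_{ij})$ from $\ell_{p^*}$ to $\ell_q$, $p^*\leq 2\leq q$, up to a logarithmic factor, and they conjectured its exact order. Their conjecture was proved by Lata{\l}a and Strzelecka \cite{LS}. The remaining exponents were studied by Adamczak, Prochno, Strzelecka and Strzelecki \cite{APSS}, whose conjecture was recently settled by Pellegrino and Teixeira \cite{PT}. See \cite{Mel} for other distributions and \cite{DW} for tensors.

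For the spectral norm, independence of the entries is not needed at all. Let $A_1,\dots,A_N$ be $m\times n$ matrices and let $g_1,\dots,g_N$ be independent standard Gaussian variables. The noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP,LPP} gives
\begin{equation}\label{eq:NCK}
\E\,\Big\|\sum_k g_kA_k:\ell_2^n\to\ell_2^m\Big\|\leq C\sqrt{\log(m+n)}\,
\bigg(\Big\|\sum_k A_k^TA_k\Big\|^{1/2}+\Big\|\sum_k A_kA_k^T\Big\|^{1/2}\bigg),
\end{equation}
and this is sharp up to the logarithm. The case of coefficients of rank one, used by Rudelson \cite{Rud} to approximate covariance matrices, is behind many of its applications.

The known proofs of \eqref{eq:NCK} are operator theoretic, and much less is available for other norms. Gu\'edon and Rudelson \cite{GR} (see also \cite{GMPT}) used majorizing measures to show that, for $2\leq p,q<\infty$ and independent random signs $\eps_k$,
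\begin{equation}\label{eq:GR}
\E\sup_{x\in B_{p^*}^n}\Big|\sum_{k=1}^N\eps_k|\langle u_k,x\rangle|^q\Big|
\leq C_{p,q}\sqrt{\log N}\,\max_k\|u_k\|_p\sup_{x\in B_{p^*}^n}\Big(\sum_{k=1}^N|\langle u_k,x\rangle|^{2q-2}\Big)^{1/2}.
\end{equation}
This inequality underlies \cite{GHLP}. For $p>2$, however, it can miss the true order by a power of the dimension (Remark~\ref{rem:GR}). The bounds for general Gaussian tensors of Lata{\l}a \cite{L}, of Bandeira, Gopi, Jiang, Lucca and Rothvoss \cite{BGJLR} and of Aden-Ali \cite{AA} contain additional terms of Hilbert--Schmidt type, and they can also lose a power of the dimension. It is pointed out in \cite{BGJLR} that the majorizing measure argument adapts to tensors of rank one in the Euclidean case, but that it is unclear how to treat higher rank, or test vectors in $\ell_p$ with $p>2$.

In this paper we prove the analogue of \eqref{eq:NCK} for all exponents and for all coefficients of bounded rank. Throughout, $N\geq2$, $R\geq1$ and $1/p+1/p^*=1$. Powers, absolute values and products of vectors are taken coordinatewise. For real $m\times n$ matrices $A=(A_1,\dots,A_N)$ we set
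\[
\sigma_1(A)=\sup_{x\in B_{p^*}^n}\Big\|\Big(\sum_{k=1}^N(A_kx)^2\Big)^{1/2}\Big\|_q,
\qquad
\sigma_2(A)=\sup_{y\in B_{q^*}^m}\Big\|\Big(\sum_{k=1}^N(A_k^Ty)^2\Big)^{1/2}\Big\|_p .
\]
If $p=q=2$, these are the two terms in \eqref{eq:NCK}. If the coefficients are the matrices $a_{ij}e_ie_j^T$ and $p^*\leq2\leq q$, they are the largest $\ell_q$-norm of a column and the largest $\ell_p$-norm of a row of $(a_{ij})$, as in \cite{GHLP}. We write $\bar p=\min\{p,\log(en)\}$ and $\bar q=\min\{q,\log(em)\}$.

\begin{theorem}\label{thm:main}
Let $1\leq p,q\leq\infty$, let $A_1,\dots,A_N$ be $m\times n$ matrices of rank at most $R$, and let $G=\sum_{k=1}^Ng_kA_k$. Then
\begin{align*}
\sqrt{2/\pi}\,\max\{\sigma_1(A),\sigma_2(A)\}
&\leq\E\,\big\|G:\ell_{p^*}^n\to\ell_q^m\big\|\\
&\leq C\sqrt R\,(\log N)^{3/2}\big(\sqrt{\bar q}\,\sigma_1(A)+\sqrt{\bar p}\,\sigma_2(A)\big),
\end{align*}
where $C$ is an absolute constant.
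\end{theorem}

Only the coefficients are required to have small rank, and $G$ itself usually has full rank. With $R=1$ the theorem covers Gaussian matrices whose rows are independent and have arbitrary covariances. It also covers all products $P(a_{ij}g_{ij})Q$ with deterministic $P$ and $Q$. Hence it gives the norm of $(a_{ij}g_{ij})$ from any quotient of $\ell_{p^*}^n$ into any subspace of $\ell_q^m$, with no unconditionality assumption on the bases in which the entries are independent. With $R=2$ it covers symmetric matrices with a variance profile and the Toeplitz matrix $(g_{i-j})$. The class is closed under independent sums. For independent entries the results of \cite{LS,PT} are more precise than ours.

By conditioning we obtain an estimate of Seginer's type for sums of independent matrices with arbitrary distributions, for instance for sample covariance matrices.

\begin{cor}\label{cor:sums}
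Let $1\leq p,q\leq\infty$ and let $Z=(Z_1,\dots,Z_N)$ be independent integrable random $m\times n$ matrices of rank at most $R$. Let $\|\cdot\|$ denote the norm from $\ell_{p^*}^n$ to $\ell_q^m$. Then
\[
\E\,\Big\|\sum_k(Z_k-\E Z_k)\Big\|\leq C\sqrt R\,(\log N)^{3/2}\;\E\big(\sqrt{\bar q}\,\sigma_1(Z)+\sqrt{\bar p}\,\sigma_2(Z)\big)
\]
and
\[
\E\,\Big\|\sum_k(Z_k-\E Z_k)\Big\|\geq\frac1{2\sqrt2}\,\E\max\{\sigma_1(Z),\sigma_2(Z)\}-\frac12\,\E\,\Big\|\sum_k\eps_k\E Z_k\Big\| .
\]
\end{cor}

The last expectation vanishes for centered summands, and it is at most $\sqrt N\,\|\E Z_1\|$ for identically distributed ones.

We prove Theorem~\ref{thm:main} in a more general setting. By a \emph{lattice} we mean a space $E=(\R^n,\|\cdot\|_E)$ in which $|u|\leq|v|$ implies $\|u\|_E\leq\|v\|_E$. For $w=(w_1,\dots,w_N)\in E^N$ let
\[
S_E(w)=\Big\|\Big(\sum_{k=1}^Nw_k^2\Big)^{1/2}\Big\|_E .
\]
For an integer $s\geq2$, let $\kappa_s(E)$ be the smallest constant such that
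\begin{equation}\label{eq:kappa}
\E\|Y\|_E\leq\kappa_s(E)\,\big\|(\E|Y|^s)^{1/s}\big\|_E
\end{equation}
for every random vector $Y$ with finite $s$-th moment. Put $\lambda(E)=\min_s\sqrt s\,\kappa_s(E)$. By Lemma~\ref{lem:lambda} below, $\lambda(\ell_p^n)\leq C\sqrt{\bar p}$, and $\lambda(E)\leq C\sqrt{\log(en)}$ for every lattice.

Let $E_1,\dots,E_r$ be lattices, let $B=B_{E_1^*}\times\dots\times B_{E_r^*}$ be the product of the dual unit balls, and let $T$ be an $r$-linear form on $E_1^*\times\dots\times E_r^*$. Its injective norm is $\|T\|=\sup_{x\in B}|T(x)|$. For $x=(x_1,\dots,x_r)$ define $T^{(j)}(x)\in E_j$ by
\[
\langle T^{(j)}(x),z\rangle=T(x_1,\dots,x_{j-1},z,x_{j+1},\dots,x_r).
\]
We say that $T$ has multilinear rank at most $R$ if, for each $j$, the vectors $T^{(j)}(x)$ span a space of dimension at most $R$. Every sum of $R$ elementary tensors has this property.

\begin{theorem}\label{thm:tensor}
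Let $T_1,\dots,T_N$ have multilinear rank at most $R$, and let $\sigma_j=\sup_{x\in B}S_{E_j}\big((T_k^{(j)}(x))_{k\leq N}\big)$. Then
\[
\sqrt{2/\pi}\,\max_{j\leq r}\sigma_j\leq\E\,\Big\|\sum_{k=1}^Ng_kT_k\Big\|\leq C\sqrt{rR}\,(\log N)^{3/2}\sum_{j=1}^r\lambda(E_j)\,\sigma_j .
\]
\end{theorem}

The method also applies to nonlinear functions. It yields a local form of the contraction principle, in which the Lipschitz constants are replaced by the derivatives at one common point.

\begin{theorem}\label{thm:local}
Let $E$ be a lattice and $u_1,\dots,u_N\in E$. Let $\varphi_1,\dots,\varphi_N:\R\to\R$ be continuously differentiable with $\varphi_k(0)=0$. Then
\[
\E\sup_{x\in B_{E^*}}\Big|\sum_{k=1}^Ng_k\varphi_k(\langle u_k,x\rangle)\Big|
\leq C\lambda(E)(\log N)^{3/2}\sup_{x\in B_{E^*}}\Big\|\Big(\sum_{k=1}^N\varphi_k'(\langle u_k,x\rangle)^2u_k^2\Big)^{1/2}\Big\|_E .
\]
\end{theorem}

Two questions remain open. We do not know whether the factor $\sqrt R$ in Theorem~\ref{thm:main} can be replaced by a power of $\log(m+n)$, which would cover all Gaussian matrices. We also do not expect the exponent $3/2$ to be optimal. One full factor $\log N$ is lost only in the final chaining step, and this suggests the following.

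\begin{con}
For $1\leq p,q<\infty$, under the assumptions of Theorem~\ref{thm:main},
\[
\E\,\big\|G:\ell_{p^*}^n\to\ell_q^m\big\|\leq C_{p,q,R}\sqrt{\log N}\,\big(\sigma_1(A)+\sigma_2(A)\big).
\]
\end{con}

\begin{remark}
The factor $\sqrt{\log N}$ is needed for all finite $p$ and $q$. Let $r_1,\dots,r_N$ be the coordinate functions on $\Omega=\{-1,1\}^N$, equipped with the uniform measure, and let $A_kf=(\int fr_k)\,r_k$ act from $L_{p^*}(\Omega)$ to $L_q(\Omega)$. Khintchine's inequality gives $\sigma_1\leq\sqrt p$ and $\sigma_2\leq\sqrt q$. On the other hand, $Gr_k=g_kr_k$, so $\|G\|\geq\max_k|g_k|$.

In Theorem~\ref{thm:main} one may always replace $\log N$ by $\log(m+n)$. Indeed, the law of $G$ and the parameters $\sigma_1,\sigma_2$ depend only on $\sum_kA_k\otimes A_k$. By Carath\'eodory's theorem this sum is a nonnegative combination of at most $(mn)^2$ of its terms.
\end{remark}

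\begin{remark}\label{rem:GR}
Take $E=\ell_p^n$ and $\varphi_k(t)=|t|^q$ in Theorem~\ref{thm:local}. At the price of a factor $\log N$, the product of the maximum and the supremum in \eqref{eq:GR} is replaced by
\[
\sup_{x\in B_{p^*}^n}\Big\|\Big(\sum_k|\langle u_k,x\rangle|^{2q-2}u_k^2\Big)^{1/2}\Big\|_p ,
\]
and the resulting inequality holds for all $p\geq1$ and $q>1$. For $p\geq2$ the new quantity is never larger than the old one, and it can be much smaller. For $p=4$, $q=2$ and $u_k=e_k+N^{-1/4}e_{N+1}$ it is at most $4$, while the old one is at least $N^{1/4}$.
\end{remark}

\begin{remark}
For general normed spaces the principle behind our theorems fails by a power of $N$, already for diagonal matrices. Let $Q$ be a prime, $N=Q^2$ and $d=\lfloor\sqrt Q\rfloor$. Identify $\{1,\dots,N\}$ with $\mathbb F_Q^2$, and let $\mathcal F$ consist of the graphs of the $Q^d$ polynomials of degree less than $d$. These sets have $Q$ points each, and any two of them share fewer than $d$ points. Let $E$ be $\R^N$ with the norm $\max_I|\sum_{k\in I}u_k|$, where $I$ runs over $\mathcal F$ and the singletons. Let $G=G^T=\dia(g_1,\dots,g_N)$. By Sudakov's inequality,
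\[
\E\,\|G:E^*\to E\|\geq\E\max_{I\in\mathcal F}\sum_{k\in I}g_k\geq c\sqrt{dQ\log Q}.
\]
The ball $B_{E^*}$ is the convex hull of the vectors $\pm\1_I$, and
$\|G\1_I\|_E\leq|\sum_{k\in I}g_k|+d\max_k|g_k|$.
Hence $\sup_{x\in B_{E^*}}\E\|Gx\|_E\leq C\sqrt{Q\log Q}$, which is smaller by a factor of order $N^{1/8}$.
\end{remark}

The difficulty in the proof is that the metric in which one argument of the form has to be approximated depends on the other arguments. We construct a single net that works for all these metrics at once, in a weak $\ell_1$ sense (Lemmas~\ref{lem:net} and~\ref{lem:subspaces}). We then pass from $\ell_1$ to $\ell_2$ by taking coordinatewise medians of nine points. Three ideas are borrowed from elsewhere. Describing an object by a short random sample is Maurey's empirical method \cite{Pis}. Truncating at an empirical quantile of an independent sample comes from the trimmed mean estimator, see Lugosi and Mendelson \cite{LM}. Combining a minimax argument with a majority vote or a median is familiar from boosting and sample compression \cite{MY,HKS}.

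\section{Notation and Preliminaries}

The letters $c,C,C_1,\dots$ stand for positive absolute constants, and $c$ and $C$ may differ between occurrences. The $g_k$ are standard Gaussian variables and the $\eps_k$ are uniform random signs. They are independent of each other and of everything else. We write $\|\xi\|_{L_s}=(\E|\xi|^s)^{1/s}$ for a random variable $\xi$, and $|V|$ for the cardinality of a finite set $V$. The unit balls of $E$ and $\ell_p^n$ are $B_E$ and $B_p^n$.

Let $E$ be a lattice. Then $E^*$ is a lattice too. The functional $S_E$ is a norm on $E^N$, it is invariant under changes of sign of the $w_k$, and
\begin{equation}\label{eq:S1}
\max_k\|w_k\|_E\leq S_E(w)\leq\sum_k\|w_k\|_E .
\end{equation}
For $a\in B_2^N$ we have $|\sum_ka_kw_k|\leq(\sum_kw_k^2)^{1/2}$ in each coordinate. Therefore
\begin{equation}\label{eq:S2}
\Big(\sum_k\langle w_k,x\rangle^2\Big)^{1/2}\leq S_E(w)\qquad\text{for }x\in B_{E^*}.
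\end{equation}
Jensen's inequality gives $\E\|Y\|_E\geq\|\,\E|Y|\,\|_E$. Computing in each coordinate, with Khintchine's inequality in the second case, we get
\begin{equation}\label{eq:lower}
\E\Big\|\sum_kg_kw_k\Big\|_E\geq\sqrt{2/\pi}\;S_E(w),\qquad
\E\Big\|\sum_k\eps_kw_k\Big\|_E\geq\frac1{\sqrt2}\,S_E(w).
\end{equation}

\begin{lem}\label{lem:lambda}
Every $n$-dimensional lattice satisfies $1\leq\lambda(E)\leq C\sqrt{\log(en)}$. Moreover, $\lambda(\ell_p^n)\leq\sqrt{2p}$ for $1\leq p<\infty$.
\end{lem}

\begin{proof}
Constant vectors $Y$ show that $\kappa_s(E)\geq1$. In particular, the minimum defining $\lambda(E)$ is attained. Given $Y$, let $\zeta=\max_i|Y_i|/\|Y_i\|_{L_s}$, where coordinates that vanish almost surely are omitted. Then $|Y|\leq\zeta\,(\E|Y|^s)^{1/s}$ and $\E\zeta\leq n^{1/s}$. Thus $\kappa_s(E)\leq n^{1/s}$, and we take $s=\lceil2\log(en)\rceil$. For $s=\max\{2,\lceil p\rceil\}$ we have
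\[
\E\|Y\|_p\leq\|(\E|Y|^p)^{1/p}\|_p\leq\|(\E|Y|^s)^{1/s}\|_p,
\]
so $\kappa_s(\ell_p^n)=1$.
\end{proof}

We use the following classical inequalities. For (i)--(iii) see Theorem~3.18, Lemma~6.3 and Theorem~4.12 in \cite{LT}. Part (iv) follows by integrating the tail bound in \cite[Section~2.8]{BLM}.

\begin{theorem}\label{thm:classical}
{\rm (i) (Sudakov)} If $K\subset\R^d$ is finite and its points are at Euclidean distance at least $\delta$ from each other, then $\delta\sqrt{\log|K|}\leq C\,\E\max_{v\in K}\sum_ig_iv_i$.

{\rm (ii) (Symmetrization)} Independent integrable random vectors $X_i$ in a separable Banach space satisfy
\[
\frac12\,\E\Big\|\sum_i\eps_i(X_i-\E X_i)\Big\|\leq\E\Big\|\sum_i(X_i-\E X_i)\Big\|\leq2\,\E\Big\|\sum_i\eps_iX_i\Big\| .
\]

{\rm (iii) (Contraction)} Every bounded set $K\subset\R^d$ satisfies
\[
\E\sup_{v\in K}\Big|\sum_i\eps_i|v_i|\Big|\leq2\,\E\sup_{v\in K}\Big|\sum_i\eps_iv_i\Big| .
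\]

{\rm (iv) (Bernstein)} If $\xi_1,\dots,\xi_t$ are independent and centered, with $|\xi_i|\leq M$ and $\E\xi_i^2\leq\beta^2$, then $\|\sum_i\xi_i\|_{L_s}\leq C(\beta\sqrt{st}+sM)$ for all $s\geq2$.
\end{theorem}

We also need Dudley's bound in the following form.

\begin{lem}\label{lem:chaining}
Let $K\subset\rho B_2^N$ and $L\geq1$. Assume that for every integer $1\leq t\leq N$ there is a set $V_t\subset\R^N$ with $\log|V_t|\leq tL$ and $K\subset V_t+\rho t^{-1/2}B_2^N$. Then
\[
\E\sup_{v\in K}\Big|\sum_{k=1}^Ng_kv_k\Big|\leq C\rho\sqrt L\,\log N .
\]
\end{lem}

\begin{proof}
Let $I=\lfloor\log_2N\rfloor$. For $0\leq i\leq I$, let $\pi_iv$ be a point of $V_{2^i}$ nearest to $v\in K$, and put $\pi_{-1}v=0$. The increment $\pi_iv-\pi_{i-1}v$ has length at most $3\rho2^{-i/2}$, and it takes at most $\exp(2^{i+1}L)$ values. By the Gaussian maximal inequality, each of the $I+1$ increments contributes at most $C\rho\sqrt L$. The remainder $v-\pi_Iv$ contributes at most $\rho2^{-I/2}\sqrt N\leq\sqrt2\rho$.
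\end{proof}

\section{Proof of the main results}

The proofs rest on four lemmas. The first one concerns a single random variable. It provides a truncation level that is computed from a sample, without knowledge of the distribution.

\begin{lem}\label{lem:trunc}
Let $2\leq s\leq t$ be integers. Let $\xi_1,\dots,\xi_t,\xi_1',\dots,\xi_t'$ be independent copies of a random variable $\xi$ with $\|\xi\|_{L_2}=\beta<\infty$. Let $M$ be the $s$-th largest of $|\xi_1|,\dots,|\xi_t|$, and let $b(u)=\E|\xi|\1_{\{|\xi|>u\}}$. Then
\[
\|b(M)\|_{L_s}+\Big\|\frac1t\sum_{i=1}^t\eps_i\xi_i'\1_{\{|\xi_i'|\leq M\}}\Big\|_{L_s}\leq C\beta\sqrt{s/t}.
\]
\end{lem}

\begin{proof}
We may assume that $\beta>0$. Let $\pi(u)=\Pro(|\xi|>u)$. Fix $0<v<1$ and choose $u\geq0$ with $\Pro(|\xi|>u)\leq v\leq\Pro(|\xi|\geq u)$. Let $J$ be the number of $i\leq t$ with $|\xi_i|\geq u$. If $\pi(M)>v$, then $M<u$, and so $J<s$. Hence
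\[
\Pro(\pi(M)>v)\leq2^s\,\E\,2^{-J}\leq2^s(1-v/2)^t\leq2^se^{-tv/2}.
\]
It follows that $\Pro(t\pi(M)>2s+2y)\leq e^{-y}$ for all $y\geq0$, and thus $\|\pi(M)\|_{L_s}\leq4s/t$. The Cauchy--Schwarz inequality gives $b(u)\leq\beta\sqrt{\pi(u)}$, so
\[
\|b(M)\|_{L_s}\leq2\beta\sqrt{s/t}.
\]

Next, let $u_0=\beta\sqrt{et/s}$. If $M>u$, then at least $s$ of the $|\xi_i|$ exceed $u$. By Chebyshev's inequality,
\[
\Pro(M>u)\leq\binom ts\Big(\frac{\beta^2}{u^2}\Big)^s\leq\Big(\frac{u_0}u\Big)^{2s}.
\]
Integration gives $\E M^s\leq2u_0^s$. We apply Theorem~\ref{thm:classical}(iv) conditionally on $M$ and then take the $L_s$-norm in $M$. This bounds the second term in the lemma by
\[
\frac Ct\big(\beta\sqrt{st}+s\|M\|_{L_s}\big)\leq C\beta\sqrt{s/t}.\qedhere
\]
\end{proof}

The next lemma is the main step. For a finitely supported probability measure $\nu$ on $E$, define a vector $\beta_\nu\in E$ and a seminorm on $E^*$ by
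\[
\beta_\nu=\Big(\int h^2\,d\nu(h)\Big)^{1/2},\qquad |x|_\nu=\int|\langle h,x\rangle|\,d\nu(h).
\]
For one fixed $\nu$, Sudakov's inequality gives a small net of $B_{E^*}$ in this seminorm. We show that a slightly larger net serves all measures on a given finite set simultaneously.

\begin{lem}\label{lem:net}
Let $D$ be a nonempty finite subset of a lattice $E$, and let $t\geq1$ be an integer. Let $\mathcal P$ be the set of probability measures $\nu$ on $D$ with $\|\beta_\nu\|_E\leq1$. There is a set $\mathcal N\subset B_{E^*}$ with $|\mathcal N|\leq(e|D|^2)^t$ such that
\[
\min_{z\in\mathcal N}|x-z|_\nu\leq\frac{C\lambda(E)}{\sqrt t}\qquad\text{for all }x\in B_{E^*}\text{ and }\nu\in\mathcal P .
\]
\end{lem}

\begin{proof}
Choose $s$ with $\lambda(E)=\sqrt s\,\kappa_s(E)$. For $x\in B_{E^*}$ and $\nu\in\mathcal P$ we have $|x|_\nu\leq\langle\beta_\nu,|x|\rangle\leq1$. So if $t<s$, the set $\mathcal N=\{0\}$ works. Assume from now on that $t\geq s$.

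To each sequence $\omega=(h_1,\dots,h_t,h_1',\dots,h_t')\in D^{2t}$ we attach a seminorm. Let $M\in\R^n$ be the vector whose $l$-th coordinate is the $s$-th largest of the $l$-th coordinates of $|h_1|,\dots,|h_t|$. For $h\in D$ let $\tilde h=h\1_{\{|h|\leq M\}}$, where the truncation is done in each coordinate separately. Set
\[
|x|_\omega=\frac1t\sum_{i=1}^t|\langle\tilde h_i',x\rangle| .
\]
This seminorm depends on $\omega$ only. We claim that for every $\nu\in\mathcal P$ there is $\omega\in D^{2t}$ with
\begin{equation}\label{eq:describe}
\sup_{x\in B_{E^*}}\big|\,|x|_\nu-|x|_\omega\big|\leq\delta:=\frac{C_1\lambda(E)}{\sqrt t}.
\end{equation}

To prove the claim, choose $\omega$ at random with law $\nu^{\otimes2t}$. Consider the random vectors
\[
Y_1=\int|h-\tilde h|\,d\nu(h),\qquad Y_2=\frac1t\sum_{i=1}^t\eps_i\tilde h_i' .
\]
For every $x\in B_{E^*}$,
\[
\Big|\,|x|_\nu-\int|\langle\tilde h,x\rangle|\,d\nu(h)\Big|\leq\langle Y_1,|x|\rangle\leq\|Y_1\|_E .
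\]
Conditionally on $h_1,\dots,h_t$, the vector $M$ is fixed and the $h_i'$ are independent with law $\nu$. We apply Theorem~\ref{thm:classical}(ii) in the space of continuous functions on $B_{E^*}$, and then part (iii). This gives
\begin{align*}
\E\sup_{x\in B_{E^*}}\Big|\,|x|_\omega-\int|\langle\tilde h,x\rangle|\,d\nu(h)\Big|
&\leq2\,\E\sup_{x\in B_{E^*}}\Big|\frac1t\sum_{i=1}^t\eps_i|\langle\tilde h_i',x\rangle|\Big|\\
&\leq4\,\E\|Y_2\|_E .
\end{align*}
Lemma~\ref{lem:trunc}, applied in each coordinate, shows that $(\E|Y_j|^s)^{1/s}\leq C\sqrt{s/t}\,\beta_\nu$ for $j=1,2$. By \eqref{eq:kappa} we get $\E\|Y_j\|_E\leq C\lambda(E)/\sqrt t$. If $C_1$ is large enough, the left-hand side of \eqref{eq:describe} therefore has expectation at most $\delta$. The claim follows.

Next, fix $\nu\in\mathcal P$ and consider the Gaussian vector $Y=\sum_{h\in D}g_h\sqrt{\nu(h)}\,h$. It satisfies $(\E|Y|^s)^{1/s}\leq\sqrt s\,\beta_\nu$, so $\E\|Y\|_E\leq\lambda(E)$. Moreover, $|x|_\nu\leq\|\langle Y,x\rangle\|_{L_2}$. By Theorem~\ref{thm:classical}(i), a subset of $B_{E^*}$ that is $\delta$-separated in $|\cdot|_\nu$ has at most $\exp(C\lambda(E)^2/\delta^2)$ elements. This is at most $e^t$ if $C_1$ is large enough. Let $\mathcal N_\nu$ be a maximal such subset. It is a $\delta$-net of $B_{E^*}$ in $|\cdot|_\nu$.

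For each $\omega\in D^{2t}$ that satisfies \eqref{eq:describe} with some measure in $\mathcal P$, select one such measure $\nu(\omega)$. Let $\mathcal N$ be the union of the sets $\mathcal N_{\nu(\omega)}$. Then $|\mathcal N|\leq e^t|D|^{2t}$. Now let $\nu\in\mathcal P$ and $x\in B_{E^*}$. Take $\omega$ as in \eqref{eq:describe}, and take $z\in\mathcal N_{\nu(\omega)}$ with $|x-z|_{\nu(\omega)}\leq\delta$. The seminorms $|\cdot|_\nu$ and $|\cdot|_{\nu(\omega)}$ differ by at most $2\delta$ on $B_{E^*}$, and $x-z\in2B_{E^*}$. Hence $|x-z|_\nu\leq5\delta$.
\end{proof}

We now replace the finite set $D$ by a union of subspaces. This is the only place where the rank matters.

\begin{lem}\label{lem:subspaces}
Let $U_1,\dots,U_N$ be subspaces of dimension at most $R$ of a lattice $E$, and let $1\leq t\leq N$ be an integer. There is a set $\mathcal N\subset B_{E^*}$ with $\log|\mathcal N|\leq CtR\log N$ and the following property. For all $x\in B_{E^*}$, $a\in B_2^N$ and $w\in U_1\times\dots\times U_N$, there is $z\in\mathcal N$ such that
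\[
\sum_{k=1}^N|a_k|\,|\langle w_k,x-z\rangle|\leq\frac{C\lambda(E)}{\sqrt t}\,S_E(w).
\]
\end{lem}

\begin{proof}
By the volumetric estimate, $U_k\cap\sqrt{2N}B_E$ has an $N^{-1/2}$-net $D_k$ in the norm of $E$ with $|D_k|\leq(4N)^R$. Let $\mathcal N$ be the set given by Lemma~\ref{lem:net} for $D=\frac12\bigcup_kD_k$. Its cardinality is as required.

Fix $x$, $a$ and $w$. By homogeneity we may assume that $S_E(w)=1$. Choose numbers $\nu_k\geq\frac12(a_k^2+1/N)$ with $\sum_k\nu_k=1$, and put $v_k=w_k/\sqrt{\nu_k}$. By \eqref{eq:S1} we have $\|v_k\|_E\leq\sqrt{2N}$. So there is $h_k\in D_k$ with $\|v_k-h_k\|_E\leq N^{-1/2}$.

Let $\nu$ be the law of $h_k/2$ when the index $k$ is drawn with probability $\nu_k$. The triangle inequality for $S_E$ and \eqref{eq:S1} give
\[
2\|\beta_\nu\|_E=S_E\big((\sqrt{\nu_k}\,h_k)_k\big)\leq S_E(w)+N^{-1/2}\sum_k\sqrt{\nu_k}\leq2 .
\]
Hence there is $z\in\mathcal N$ with $|x-z|_\nu\leq C\lambda(E)/\sqrt t$. Since $|a_k|\leq\sqrt{2\nu_k}$,
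\[
\sum_k|a_k|\,|\langle w_k,x-z\rangle|\leq\sqrt2\sum_k\nu_k|\langle v_k,x-z\rangle|\leq2\sqrt2\,\big(|x-z|_\nu+N^{-1/2}\big).
\]
It remains to note that $N^{-1/2}\leq\lambda(E)/\sqrt t$.
\end{proof}

The point $z$ in Lemma~\ref{lem:subspaces} depends on $a$, so the lemma does not yet give a Euclidean approximation. The next lemma closes this gap.

\begin{lem}\label{lem:median}
{\rm (i)} Let $W\subset\R^N$ be finite and $\delta\geq0$. Assume that for every $a\in B_2^N$ there is $w\in W$ with $\langle a,w\rangle\leq\delta$. Then the convex hull of $W$ contains a vector $\eta$ with $\|\eta\|_2\leq\delta$.

{\rm (ii)} Let $v\in\R^N$ and $\eta\in[0,\infty)^N$. Let $F$ be a random vector with values in a finite set $V\subset\R^N$ such that $\E|F_k-v_k|^{1/2}\leq\eta_k^{1/2}$ for all $k$. Then there are $v^1,\dots,v^9\in V$ whose coordinatewise median satisfies
\[
\|\med(v^1,\dots,v^9)-v\|_2\leq23\,\|\eta\|_2 .
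\]
\end{lem}

\begin{proof}
(i) Let $\eta$ be the point of the convex hull closest to the origin. If $\eta\neq0$, take $a=\eta/\|\eta\|_2$. Then $\langle a,w\rangle\geq\|\eta\|_2$ for all $w\in W$, so $\|\eta\|_2\leq\delta$.

(ii) Let $H$ be the coordinatewise median of nine independent copies of $F$. By Markov's inequality, $\Pro(|F_k-v_k|>u\eta_k)\leq u^{-1/2}$ for $u>0$. If $|H_k-v_k|>u\eta_k$, then the same inequality holds for at least five of the copies. Thus $\Pro(|H_k-v_k|>u\eta_k)\leq\binom95u^{-5/2}$, and
\[
\E|H_k-v_k|^2\leq\eta_k^2\Big(1+252\int_1^\infty u^{-3/2}\,du\Big)=505\,\eta_k^2 .
\]
Summing over $k$, we see that some value of $H$ has the required property.
\end{proof}

For a finite set $V\subset\R^N$, let $\med V$ be the set of all coordinatewise medians of nine elements of $V$, with repetitions allowed. Clearly $|\med V|\leq|V|^9$.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
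For $x\in B$ and $j\leq r$ we have $\|\sum_kg_kT_k\|\geq\|\sum_kg_kT_k^{(j)}(x)\|_{E_j}$. So the lower bound follows from \eqref{eq:lower}.

For the upper bound, let $f(x)=(T_k(x))_{k\leq N}$ and $\Sigma=\sum_j\lambda(E_j)\sigma_j$. Then
\[
\Big\|\sum_kg_kT_k\Big\|=\sup_{v\in f(B)}\Big|\sum_kg_kv_k\Big| .
\]
Since $T_k(x)=\langle T_k^{(1)}(x),x_1\rangle$, inequality \eqref{eq:S2} gives $\|f(x)\|_2\leq\sigma_1\leq\Sigma$ for $x\in B$.

Fix an integer $1\leq t\leq N$. For $j\leq r$ and $k\leq N$, let $U_{j,k}\subset E_j$ be the span of all the vectors $T_k^{(j)}(x)$. Let $\mathcal N_j\subset B_{E_j^*}$ be the set given by Lemma~\ref{lem:subspaces} for $U_{j,1},\dots,U_{j,N}$. Put $\mathcal N=\mathcal N_1\times\dots\times\mathcal N_r$.

Let $x\in B$ and $a\in B_2^N$. We choose points $z_j\in\mathcal N_j$ one after another, and we write $x^j=(z_1,\dots,z_j,x_{j+1},\dots,x_r)$, so that $x^0=x$. Suppose that $z_1,\dots,z_{j-1}$ have been chosen. The vectors $w_k=T_k^{(j)}(x^{j-1})$ lie in $U_{j,k}$. They satisfy $S_{E_j}(w)\leq\sigma_j$, because $x^{j-1}\in B$. By Lemma~\ref{lem:subspaces} there is $z_j\in\mathcal N_j$ with
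\[
\sum_k|a_k|\,|T_k(x^{j-1})-T_k(x^j)|=\sum_k|a_k|\,|\langle w_k,x_j-z_j\rangle|\leq\frac{C\lambda(E_j)\sigma_j}{\sqrt t}.
\]
Summing over $j$, we find that $z=x^r\in\mathcal N$ satisfies
\[
\sum_k|a_k|\,|f_k(x)-f_k(z)|\leq\delta:=\frac{C\Sigma}{\sqrt t}.
\]

Since $a$ was arbitrary, Lemma~\ref{lem:median}(i) applies to $W=\{|f(x)-f(z)|:z\in\mathcal N\}$. So there is a random element $z$ of $\mathcal N$ such that the vector $\eta=\E|f(x)-f(z)|$ satisfies $\|\eta\|_2\leq\delta$. By Jensen's inequality, Lemma~\ref{lem:median}(ii) applies with $F=f(z)$ and $v=f(x)$. It shows that $f(x)$ is within Euclidean distance $23\delta$ of the set $V_t=\med f(\mathcal N)$.

The set $V_t$ does not depend on $x$, and $\log|V_t|\leq9\log|\mathcal N|\leq CtrR\log N$. Lemma~\ref{lem:chaining}, with $K=f(B)$, $\rho=C\Sigma$ and $L=CrR\log N$, now gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
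Apply Theorem~\ref{thm:tensor} with $r=2$, $E_1=\ell_q^m$, $E_2=\ell_p^n$ and $T_k(y,x)=\langle A_kx,y\rangle$. Here $T_k^{(1)}(y,x)=A_kx$ and $T_k^{(2)}(y,x)=A_k^Ty$, so $T_k$ has multilinear rank at most $R$. Lemma~\ref{lem:lambda} gives $\lambda(E_1)\leq C\sqrt{\bar q}$ and $\lambda(E_2)\leq C\sqrt{\bar p}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Let $\Delta=\E\|\sum_k(Z_k-\E Z_k)\|$. Theorem~\ref{thm:classical}(ii), together with Jensen's inequality in the variables $|g_k|$, gives
\[
\Delta\leq2\,\E\Big\|\sum_k\eps_kZ_k\Big\|\leq\sqrt{2\pi}\;\E\Big\|\sum_kg_kZ_k\Big\| .
\]
The upper bound follows from Theorem~\ref{thm:main}, applied conditionally on $Z$. For the lower bound we apply \eqref{eq:lower}, conditionally on $Z$, to the vectors $Z_kx$ and to the vectors $Z_k^Ty$. Using Theorem~\ref{thm:classical}(ii) once more, we get
\[
\frac1{\sqrt2}\,\E\max\{\sigma_1(Z),\sigma_2(Z)\}\leq\E\Big\|\sum_k\eps_kZ_k\Big\|\leq2\Delta+\E\Big\|\sum_k\eps_k\E Z_k\Big\| .\qedhere
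\]
\end{proof}

In Theorem~\ref{thm:local} the weights depend on the approximating point itself, so it cannot be chosen in successive steps. We use a fixed point instead.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\sigma$ be the supremum on the right-hand side of the asserted inequality, and let $f(x)=(\varphi_k(\langle u_k,x\rangle))_{k\leq N}$. We have
\[
f_k(x)=\int_0^1\big\langle\varphi_k'(\langle u_k,\theta x\rangle)u_k,\,x\big\rangle\,d\theta ,
\]
so \eqref{eq:S2} gives $\|f(x)\|_2\leq\sigma$ for $x\in B_{E^*}$.

Fix an integer $1\leq t\leq N$. Let $\mathcal N$ be the set given by Lemma~\ref{lem:subspaces} for $U_k=\R u_k$ and $R=1$. Fix $x\in B_{E^*}$, and for $z\in\mathcal N$ set
\[
d_k(z)=|\langle u_k,x-z\rangle|,\qquad b_k(z)=\int_0^1\big|\varphi_k'(\langle u_k,\theta x+(1-\theta)z\rangle)\big|\,d\theta .
\]
Then $|f_k(x)-f_k(z)|\leq b_k(z)d_k(z)$. For a probability measure $\mu$ on $\mathcal N$, let $b_k(\mu)$ and $d_k(\mu)$ be the averages of $b_k$ and $d_k$ with respect to $\mu$. The points $\theta x+(1-\theta)z$ lie in $B_{E^*}$, and $S_E$ is convex and invariant under changes of sign. Therefore $S_E\big((b_k(\mu)u_k)_k\big)\leq\sigma$ for every $\mu$.

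Let $\delta=C\lambda(E)\sigma/\sqrt t$, with $C$ as in Lemma~\ref{lem:subspaces}. Let $\Phi(\mu)$ be the set of probability measures $\mu'$ on $\mathcal N$ such that
\[
\sum_kb_k(\mu)^2d_k(\mu')^2\leq\delta^2 .
\]
This set is nonempty, by Lemma~\ref{lem:subspaces} with $w_k=b_k(\mu)u_k$ and Lemma~\ref{lem:median}(i). It is convex, and the graph of $\Phi$ is closed. By Kakutani's theorem, a set-valued map of a simplex into itself with these three properties has a fixed point $\mu\in\Phi(\mu)$.

Let $z$ have law $\mu$, and put $\eta_k=b_k(\mu)d_k(\mu)$. Then $\|\eta\|_2\leq\delta$, and the Cauchy--Schwarz inequality gives
\[
\E|f_k(x)-f_k(z)|^{1/2}\leq\E\big(b_k(z)d_k(z)\big)^{1/2}\leq\eta_k^{1/2}.
\]
By Lemma~\ref{lem:median}(ii), $f(x)$ is within distance $23\delta$ of $V_t=\med f(\mathcal N)$. This set does not depend on $x$, and $\log|V_t|\leq Ct\log N$. The theorem follows from Lemma~\ref{lem:chaining} with $\rho=C\lambda(E)\sigma$ and $L=C\log N$.
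\end{proof}

\end{document}
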